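\documentclass[a4paper,envcountsame]{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage{algorithm,algpseudocode,float}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\diam}[1]{\langle #1 \rangle}
\newcommand{\hole}{{\bullet}}
\newcommand{\thy}{\mathit{th}}

\title{Coalgebra Learning without Access to States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Active learning infers a model of a system from the answers to queries.
Barlocco, Kupke and Rot extended it to coalgebras, with modal formulas as tests,
but their teacher must evaluate tests at arbitrary states and disclose the
successors of states. We show that, for logics with Boolean connectives, questions
about the initial state suffice. For every set functor, we turn a learner for a
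single transition step into a learner for coalgebras. It terminates exactly when
the target has a finite model, and it returns a smallest one. Coalgebras with
proposition letters are learnable in polynomial time if and only if single steps
are. For labelled transition systems with $n$ states and $k$ actions we need
$kn^2+O(n\log(knm))$ queries, where $m$ bounds the length of counterexamples, and
the leading term is optimal. Without Boolean connectives, exponentially many
queries can be necessary, even for an expressive logic.
\end{abstract}

\section{Introduction}\label{sec:intro}

Angluin's algorithm L$^*$~\cite{Ang87} learns a deterministic automaton in
polynomial time from a \emph{minimally adequate teacher}, who answers membership
and equivalence queries and reveals nothing else. This is what makes automata
learning applicable to systems whose states cannot be inspected.

Barlocco, Kupke and Rot~\cite{BKR19} carried learning over to coalgebras by
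replacing words with modal formulas. Their main theorem concerns a functor
$B\colon\Set\to\Set$ that preserves preimages and wide intersections, and a
pointed $B$-coalgebra with finitely many states up to logical equivalence. It says
that their algorithm terminates with a minimal, reachable coalgebra that is
logically equivalent to the target. Their teacher, however, is much stronger than
Angluin's: it evaluates tests at arbitrary states, and it hands over the
successors of any set of states. No complexity bound is given.

We remove this access to states, for all logics given by predicate liftings and
Boolean connectives. Two notions are needed. \emph{One-step learning} is the
problem of identifying a single element of $B\{1,\dots,N\}$ by queries
(Section~\ref{sec:onestep}). A \emph{probe} is a formula with a hole, which is
rewritten after each use so that its answers are always those of some state
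(Section~\ref{sec:probes}). From a one-step learner we then build an algorithm
with the following properties (Section~\ref{sec:learning}).
\begin{itemize}
\item It asks only equivalence queries and the truth values of single formulas at
  the initial state. The functor need not preserve anything, and the logic need
  not be expressive.
\item It terminates if and only if some finite pointed coalgebra is logically
  equivalent to the target. The result is minimal and reachable, and has the least
  possible number of states (Theorems~\ref{thm:correct} and~\ref{thm:term}).
\item It runs in polynomial time if the one-step learner does. Conversely, a
  polynomial learner for coalgebras with proposition letters yields a polynomial
  one-step learner (Theorem~\ref{thm:main}).
\item For labelled transition systems, a variant uses an asymptotically optimal
  number of queries, including the leading constant (Theorem~\ref{thm:lts}).
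\end{itemize}
We regard the equivalence in the third item as the main result.

The framework of~\cite{BKR19} also admits logics without Boolean connectives, and
we turn to these in Section~\ref{sec:other}. Polynomial learnability does not
extend to all of them. If access to states is granted, however, the theorem
of~\cite{BKR19} holds for all of its logics without preservation of preimages, and
for one-step expressive logics it holds over every complete, well-powered category.

\paragraph{Related work.}
Modal formulas were introduced as tests for coalgebra learning in~\cite{BK18}, the
precursor of~\cite{BKR19}. The later categorical algorithms of Urbat and
Schr\"oder~\cite{US20}, Colcombet, Petri\c{s}an and Stabile~\cite{CPS21} and van
Heerdt et al.~\cite{HKRSS22} allow other base categories. They learn word and tree
automata rather than branching systems up to bisimilarity. It is observed
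in~\cite{US20} that the algorithm of~\cite{BKR19} does not apply to nominal sets,
and we use the chain conditions of~\cite{US20} in Section~\ref{sec:other}. Generic
distinguishing formulas can be computed efficiently when the coalgebra is
given~\cite{WMS21}. Query learning up to bisimilarity is also the topic of
Shenkenfelder's thesis~\cite{She08}, whose results we have not compared with
Theorem~\ref{thm:lts} in detail. Learning nondeterministic automata with
\emph{words} as tests is hard under cryptographic assumptions~\cite{AK95}. We know
of no earlier polynomial learner for general coalgebras with a minimally adequate
teacher.

Several of our techniques are classical. We classify states by a tree, as Kearns
and Vazirani do~\cite{KV94}, and analyse counterexamples by binary search, as
Rivest and Schapire do~\cite{RS93}. The update of a probe resembles the halving
search for a relevant variable~\cite{BHL95}. Theorem~\ref{thm:lts} uses
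Gilbert--Moore codes~\cite{GM59}, Laplace's rule of succession, and a shattering
argument in the style of Maass and Tur\'an~\cite{MT92}.

\section{Probing by Example}\label{sec:examples}

In L$^*$, a state is named by a word $w$, and a test $v$ is applied to it by asking
about $wv$. To see what goes wrong for branching systems, take the transition
system
\[
 x_0\xrightarrow{a}x_1\xrightarrow{b}x_3,\qquad
 x_0\xrightarrow{a}x_2\xrightarrow{c}x_3 .
\]
The analogue of the word $a$ is the context $\diam{a}\hole$, where $\hole$ marks
the place of the test. Both $\diam{a}\diam{b}\top$ and $\diam{a}\diam{c}\top$ hold
at $x_0$. The context thus reports a state that enables both $b$ and $c$, and there
is no such state.

The remedy is to write each answer into the context. After the positive answer for
$\diam{b}\top$ we continue with $\diam{a}(\diam{b}\top\wedge\hole)$. The test
$\diam{c}\top$ now fails, and we continue with
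\[
 \diam{a}\bigl(\diam{b}\top\wedge(\diam{c}\top\vee\hole)\bigr).
\]
The content of the hole matters only at states that satisfy $\diam{b}\top$ and
falsify $\diam{c}\top$. Since inserting $\top$ and inserting $\bot$ still give
different answers, such a state exists. This argument does not depend on the
meaning of $\diam{a}$.

Nor does it depend on the system held by the teacher: it applies to every system
that gives the same answers. Consider finitely branching graphs with a proposition
letter $p$ and the modality ``an odd number of successors satisfy $\varphi$''. Let
$x_0$ have two successors, each of which starts an infinite path on which $p$ holds
exactly at the square positions. Infinitely many inequivalent states are reachable.
The two paths cancel, though, so $x_0$ is equivalent to a state without successors.
A learner that works with contexts only ever finds states of this one-state system.

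\section{Preliminaries}\label{sec:prelims}

We write $[N]=\{1,\dots,N\}$ and take logarithms to base $2$. Until
Section~\ref{sec:other}, $B\colon\Set\to\Set$ is an arbitrary functor. A
\emph{pointed coalgebra} $(X,\gamma,x_0)$ consists of a map $\gamma\colon X\to BX$
and an initial state $x_0\in X$.

\paragraph{Coalgebraic modal logic.}
We fix a set $\Lambda$ of \emph{predicate liftings} (see~\cite{Sch08}). Each
$\heartsuit\in\Lambda$ has a finite arity $r\ge0$ and consists of maps
$\heartsuit_X\colon(\Pow X)^r\to\Pow BX$ such that, for all $f\colon X\to Y$,
\begin{equation}\label{eq:nat}
 t\in\heartsuit_X(f^{-1}U_1,\dots,f^{-1}U_r)\iff Bf(t)\in\heartsuit_Y(U_1,\dots,U_r).
\end{equation}
Formulas are given by
\[
 \varphi::=\top\mid\bot\mid\neg\varphi\mid\varphi\wedge\varphi\mid
 \varphi\vee\varphi\mid\heartsuit(\varphi_1,\dots,\varphi_r).
\]
We write $\varphi(x)\in\{0,1\}$ for the value of $\varphi$ at a state $x$, and
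$\Sem{\varphi}$ for the set of states where it is $1$. The formula
$\heartsuit(\varphi_1,\dots,\varphi_r)$ holds at $x$ if
$\gamma(x)\in\heartsuit_X(\Sem{\varphi_1},\dots,\Sem{\varphi_r})$.
By~\eqref{eq:nat}, coalgebra homomorphisms preserve the values of formulas. To add
$p$ \emph{proposition letters} means to pass to the functor $2^p\times B$ and to
add a nullary lifting for each of the $p$ bits.

\paragraph{Minimality notions.}
As in~\cite{BKR19}, a pointed coalgebra is \emph{minimal} if any two distinct
states are separated by a formula, and \emph{reachable} if no proper subcoalgebra
contains its initial state.

\paragraph{The teacher.}
The teacher holds a pointed coalgebra $(X,\gamma,x_0)$, which may be infinite. Put
$T(\varphi)=\varphi(x_0)$. A \emph{model} is a pointed coalgebra whose initial
state gives every formula $\varphi$ the value $T(\varphi)$. In particular, $X$ is a
model. The learner is deterministic and can ask two kinds of question.
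\begin{itemize}
\item A \emph{membership query} is a formula $\varphi$. The answer is $T(\varphi)$.
\item An \emph{equivalence query} is a finite pointed coalgebra $H$. If $H$ is a
  model, it is accepted. Otherwise the teacher chooses a \emph{counterexample}: a
  formula $\varphi$ whose value at the initial state of $H$ is not $T(\varphi)$.
\end{itemize}

\paragraph{Polynomial time.}
For statements about running time, $(B,\Lambda)$ must be \emph{effectively
presented}. This means that liftings and elements of the sets $B[N]$ are encoded as
strings, that $t\in\heartsuit_{[N]}(U_1,\dots,U_r)$ is decidable in polynomial
time, and that $Bf(t)$ is computable in polynomial time from $t$ and
$f\colon[N]\to[N']$. Here $N$ and $N'$ are in unary and subsets are bit vectors.
Formulas are written as strings, without sharing of subformulas. A learner is
\emph{polynomial} if, whenever a finite model exists, it finds one, and at every
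moment the time it has used is polynomial in the length of the shortest encoding of
a finite model and the length of the longest counterexample so far.

\section{One-Step Learning}\label{sec:onestep}

A learner has to identify transitions even when the states are known. We isolate
this part of the problem. A \emph{one-step formula} over $[N]$ is an expression
$\xi=\heartsuit(U_1,\dots,U_r)$ with $U_j\subseteq[N]$. Its value $\xi(t)$ at
$t\in B[N]$ is $1$ if $t\in\heartsuit_{[N]}(U_1,\dots,U_r)$, and $0$ otherwise.

\begin{definition}\label{def:onestep}
A \emph{one-step learner} receives $N\geq1$ and asks about an unknown $t\in B[N]$.
A membership query $\xi$ is answered by $\xi(t)$. An equivalence query
$t'\in B[N]$ is answered by some $\xi$ with $\xi(t')\neq\xi(t)$, and is accepted if
there is none. For every $t$ and every choice of counterexamples, the learner must
reach an accepted query. It is \emph{polynomial} if at every moment the time used
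is polynomial in $N$, the length of $t$ and the length of the longest
counterexample so far.
\end{definition}

If all $B[N]$ are countable, then both single steps and finite coalgebras can be
learned by enumeration. The issue is efficiency. The following one-step learners
are polynomial.

\begin{example}
Deterministic automata are coalgebras for $2\times(-)^A$, with $A$ finite. Take a
nullary lifting for acceptance and a modality $\diam{a}$ for each $a\in A$. Then
$1+|A|N$ membership queries determine $t$. A word is a formula, and a formula of
length $l$ can be evaluated from at most $l$ words, so Angluin's teacher can
simulate ours. Mealy machines with finite alphabets are treated in the same way.
\end{example}

\begin{example}\label{ex:lts}
Labelled transition systems are coalgebras for $(\Pow-)^A$, with $A$ finite, and
the diamonds $\diam{a}$ give Hennessy--Milner logic. The queries $\diam{a}\{j\}$,
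for $a\in A$ and $j\in[N]$, determine $t$.
\end{example}

\begin{example}
Let $BX$ be the set of finitely supported maps $X\to\mathbb{Q}$, where $Bf$ sums
over fibres. Since weights can cancel, $B$ does not preserve preimages. Take the
liftings ``the weight of $U$ is at least $c$'' and ``at most $c$'', for
$c\in\mathbb{Q}$. To find $t(j)$, try $b=1,2,4,\dots$ in turn. Bisect $[-2^b,2^b]$
down to an interval of length less than $2^{-2b}$. This interval contains at most
one fraction with denominator at most $2^b$, which is found by continued fractions
and checked by two queries. The same learner handles Markov chains with rational
probabilities.
\end{example}

\begin{example}
Let $BX$ be the set of upward closed families of subsets of $X$, with
$Bf(t)=\{U\mid f^{-1}U\in t\}$, and let $\Box U$ hold at $t$ if $U\in t$. This is
monotone neighbourhood logic. The functor does not preserve wide intersections, as
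the cofinite filter on $\mathbb{N}$ shows. Encode $t\in B[N]$ by its minimal
members. One-step learning is then the problem of learning monotone DNF from
membership and equivalence queries, which Angluin solved in polynomial
time~\cite{Ang88}.
\end{example}

\section{Probes and their Witnesses}\label{sec:probes}

A \emph{context} $C$ is a formula with exactly one occurrence of a hole $\hole$,
and $C[\psi]$ is the result of filling the hole with $\psi$. A \emph{record} is a
sequence $\rho=(\psi_1,b_1)\cdots(\psi_d,b_d)$ of formulas paired with bits. Its
\emph{guard} is the context
\[
 G_\rho=\psi_1\circ_1\bigl(\psi_2\circ_2\cdots(\psi_d\circ_d\hole)\cdots\bigr),
\]
where $\circ_j$ is $\wedge$ if $b_j=1$ and $\vee$ if $b_j=0$. The guard of the
empty record is $\hole$.

\begin{definition}\label{def:probe}
For a pair $K=(C,\rho)$ of a context and a record, put $K[\psi]=C[G_\rho[\psi]]$.
We call $K$ a \emph{probe} if $T(K[\top])=1$ and $T(K[\bot])=0$. A \emph{witness}
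of $K$ is a state $y$ of a model such that $\psi_j(y)=b_j$ for every entry of
$\rho$. To \emph{test} $\psi$ on $K$ means to obtain the result $b=T(K[\psi])$ and
to append $(\psi,b)$ to $\rho$.
\end{definition}

A test costs one membership query. The \emph{root probe} has the context $\hole$
and the empty record. The next lemma says that a probe answers like a state of any
model we choose.

\begin{lemma}\label{lem:probe}
Let $K$ be a probe and $M$ a model.
\begin{enumerate}
\item $K$ has a witness in $M$.
\item If $\psi(y)=b$ for all witnesses $y\in M$, then $T(K[\psi])=b$.
\item Testing $\psi$ with result $b$ gives a probe again. Its witnesses are the
  witnesses $y$ of $K$ with $\psi(y)=b$.
\item If $K$ arises from the root probe by tests, then $T(K[\psi])=T(\psi)$ for
  all $\psi$.
\end{enumerate}
\end{lemma}

New probes come from contexts that tell two formulas apart. This replaces the
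successor queries of~\cite{BKR19}.

\begin{lemma}\label{lem:new}
Given $C,\alpha,\beta$ with $T(C[\alpha])=1$ and $T(C[\beta])=0$, one membership
query yields a probe such that $\alpha(y)\neq\beta(y)$ for each of its witnesses $y$.
\end{lemma}

\section{Learning Algorithm}\label{sec:learning}

We fix a one-step learner $\mathcal{O}$ for $(B,\Lambda)$. We first describe tables
and the treatment of counterexamples (Section~\ref{sec:tables}), then the algorithm
(Section~\ref{sec:alg}), and finally its correctness, termination and complexity
(Sections~\ref{sec:correct} and~\ref{sec:complexity}).

\subsection{Tables and counterexamples}\label{sec:tables}

\begin{definition}\label{def:table}
A \emph{table} with $N$ rows consists of probes $K_1,\dots,K_N$ and formulas
$\chi_1,\dots,\chi_N$ such that
\begin{enumerate}
\item every state of every coalgebra satisfies exactly one $\chi_i$;
\item every witness of $K_i$ satisfies $\chi_i$;
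\item $K_1$ arises from the root probe by tests.
\end{enumerate}
\end{definition}

Tests preserve these conditions. For $U\subseteq[N]$ put
$\chi_U=\bigvee_{i\in U}\chi_i$, and for $\xi=\heartsuit(U_1,\dots,U_r)$ put
$\xi^\chi=\heartsuit(\chi_{U_1},\dots,\chi_{U_r})$. On a coalgebra $(M,\gamma_M)$,
the \emph{classifying map} $c\colon M\to[N]$ sends $y$ to the $i$ with
$\chi_i(y)=1$. Since $\Sem{\chi_U}=c^{-1}U$, naturality~\eqref{eq:nat} gives
\begin{equation}\label{eq:translate}
 \xi^\chi(y)=\xi\bigl(Bc(\gamma_M(y))\bigr).
\end{equation}

A \emph{conjecture} is a coalgebra $i\mapsto t_i$ on $[N]$ with initial state $1$.
No closedness condition is needed, because the $\chi_i$ classify all states. A
counterexample reveals either a wrong transition or a missing state.

\begin{lemma}\label{lem:counter}
Consider a table with $N$ rows, a conjecture $i\mapsto t_i$, and a counterexample
$\varphi$ of length at most $m$. With at most
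$2\lceil\log m\rceil+2\lceil\log N\rceil+2$ membership queries, and changing the
existing probes only by tests, one obtains one of the following.
\begin{enumerate}
\item[(a)] An index $i$ and a one-step formula $\xi$ such that
  $\xi^\chi(y)\neq\xi(t_i)$ for every witness $y$ of $K_i$. The lifting in $\xi$
  occurs in $\varphi$.
\item[(b)] A table with $N+1$ rows. It has one new probe, and some $\chi_h$ is
  split into $\chi_h\wedge\lambda$ and $\chi_h\wedge\neg\lambda$, where $\lambda$
  is a subformula of $\varphi$ or the negation of one.
\end{enumerate}
\end{lemma}

\subsection{The algorithm}\label{sec:alg}

The algorithm runs one copy of $\mathcal{O}$ per row. When all copies are waiting
for the answer to an equivalence query, their proposals form a conjecture.

\begin{algorithm}[H]
\caption{Learning with probes}\label{alg:main}
\begin{algorithmic}[1]
\State $N\gets1$; \ $K_1\gets$ the root probe; \ $\chi_1\gets\top$
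\Loop
  \State start fresh copies $\mathcal{O}_1,\dots,\mathcal{O}_N$ of $\mathcal{O}$ on input $N$
  \Repeat
    \For{$i\in[N]$}
      \State run $\mathcal{O}_i$ until it is waiting on an equivalence query $t_i$,
      \State \quad answering each membership query $\xi$ by testing $\xi^\chi$ on $K_i$
    \EndFor
    \State submit $H=([N],\,i\mapsto t_i,\,1)$; \ \textbf{if} it is accepted \textbf{then return} $H$
    \State apply Lemma~\ref{lem:counter} to the counterexample
    \State in case (a), give $\xi$ to $\mathcal{O}_i$ as a counterexample to $t_i$
  \Until{case (b) occurs}
  \State adopt the new table; \ $N\gets N+1$
\EndLoop
\end{algorithmic}
\end{algorithm}

We call an iteration of the outer loop a \emph{phase}. The algorithm is not given
any bound on the number of states.

\subsection{Correctness and Termination}\label{sec:correct}

\begin{theorem}\label{thm:correct}
Any coalgebra returned by Algorithm~\ref{alg:main} is a minimal and reachable
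model, and no model has fewer states.
\end{theorem}

A probe is never committed to a particular state. Nevertheless, each copy of
$\mathcal{O}$ receives the answers of an honest teacher.

\begin{lemma}\label{lem:honest}
Let $M$ be a finite model, and consider a phase with classifying map
$c\colon M\to[N]$. For each $i\in[N]$ there is $y\in M$ such that all answers given
to $\mathcal{O}_i$ in this phase are correct for the target $Bc(\gamma_M(y))$.
\end{lemma}

\begin{theorem}\label{thm:term}
Algorithm~\ref{alg:main} terminates if and only if there is a finite model.
\end{theorem}

The last system in Section~\ref{sec:examples} shows that this condition is strictly
weaker than finiteness of the logical quotient of $X$, even if $X$ is reachable.

\subsection{Complexity}\label{sec:complexity}

From now on, $n$ is the least number of states of a model, and $m\geq1$ bounds the
length of the counterexamples.

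\begin{proposition}\label{prop:count}
Let $M$ be a finite model. Suppose that $\mathcal{O}$ asks at most $q$ membership
queries and receives at most $e$ counterexamples on each target $Bc(\gamma_M(y))$,
where $y\in M$, $c\colon M\to[N]$ and $N\le n$. Then Algorithm~\ref{alg:main}
receives at most $z=n-1+e\binom{n+1}{2}$ counterexamples, and the number of its
membership queries is at most
\[
 q\tbinom{n+1}{2}+z\,\bigl(2\lceil\log m\rceil+2\lceil\log n\rceil+2\bigr).
\]
\end{proposition}

The queries also have polynomial length, which gives one half of our main result.

\begin{theorem}\label{thm:main}
For every effectively presented $(B,\Lambda)$, the following are equivalent.
\begin{enumerate}
\item There is a polynomial one-step learner.
\item There is a polynomial learner that, given $p\geq0$ in unary, learns pointed
  $B$-coalgebras with $p$ proposition letters.
\end{enumerate}
In that case the learner in 2 can be taken to be Algorithm~\ref{alg:main}, so that
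it returns a minimal, reachable model with the least number of states.
\end{theorem}

Thus all systems in Section~\ref{sec:onestep} are learnable in polynomial time. The
letters are needed only for the implication from 2 to 1. Without them, all states
of a Markov chain are equivalent, for instance, and there is nothing to learn.

For transition systems, answers can be reused across phases, and Boolean
connectives allow several queries to be compressed into fewer. The constants in the
following bounds are absolute.

\begin{theorem}\label{thm:lts}
Labelled transition systems with $k\ge1$ actions can be learned with
Hennessy--Milner logic in polynomial time, using at most $n$ equivalence queries
and
\[
 kn^2+O(n\log(knm))
\]
membership queries. Conversely, for every learner there is a target with $n$ states
on which it needs $kn^2-O(n\log n)$ queries in total, even if it knows $n$ and
all counterexamples have length polynomial in $k$ and $n$.
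\end{theorem}

\section{Other Logics and Base Categories}\label{sec:other}

In~\cite{BKR19}, a logic for $B\colon\mathcal{C}\to\mathcal{C}$ consists of an
adjunction $P\dashv Q\colon\mathcal{C}\leftrightarrows\mathcal{D}^{\mathsf{op}}$, a
functor $L$ on $\mathcal{D}$ whose initial algebra $\Phi$ collects the tests, and a
natural transformation $\delta\colon LP\Rightarrow PB$, with mate
$\delta^\flat\colon BQ\Rightarrow QL$. For $\mathcal{C}=\mathcal{D}=\Set$ and
$P=Q=\Omega^{-}$, our two learning problems still make sense: tests take values in
$\Omega$, and the one-step formulas over $[N]$ are the elements of $LP[N]$, with
values given by $\delta$. Theorem~\ref{thm:main} fails in this generality. It
fails even for \emph{expressive} logics, those that separate all behaviourally
inequivalent states.

\begin{proposition}\label{prop:hard}
The functor $1+2\times(-)$ has an expressive logic of this kind for which $N+1$
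membership queries solve the one-step problem, while learning pointed coalgebras
with $2\ell+1$ states requires at least $2^\ell-1$ membership and equivalence
queries.
\end{proposition}

We therefore return to the teacher of~\cite{BKR19} for general logics, and weaken
the remaining hypotheses. Let $\mathcal{C}$ be complete and well-powered, so that
it has (strong epi, mono)-factorisations. Let $B$ preserve wide intersections, and
hence monos, and let $\mathcal{D}$ have an initial object $0$. Fix a pointed
coalgebra $(X,\gamma,x_0\colon1\to X)$.

We use the following facts from~\cite[Section~5]{BKR19}. For each subobject
$s\colon S\rightarrowtail X$ there is a least subobject
$\Gamma(s)\colon\Gamma(S)\rightarrowtail X$ such that
$\gamma\circ s=B\Gamma(s)\circ g$ for some $g$. The pair $(g,\Gamma(s))$ is the
\emph{base} of $\gamma\circ s$. The operator $\Gamma$ is monotone, and $s$ is a
subcoalgebra iff $\Gamma(s)\le s$. Every pointed coalgebra has a least pointed
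subcoalgebra, its \emph{reachable part}.

A \emph{suite} is a recursive coalgebra $\sigma\colon\Psi\to L\Psi$, that is, one
with a unique coalgebra-to-algebra map into each $L$-algebra. The objects $0$ and
$\Phi$ and the subformula closed collections of~\cite{BKR19} are suites, and if
$(\Psi,\sigma)$ is a suite then so is $(L\Psi,L\sigma)$~\cite{CUV06}. For a
coalgebra $(Y,\beta)$, transposing the map into the algebra $P\beta\circ\delta_Y$
gives the unique $\thy^\beta_\Psi\colon Y\to Q\Psi$ with
\begin{equation}\label{eq:th}
 \thy^\beta_\Psi=Q\sigma\circ\delta^\flat_\Psi\circ B\thy^\beta_\Psi\circ\beta .
\end{equation}
A pointed coalgebra $(Y,\beta,y_0)$ is \emph{minimal} if $\thy^\beta_\Phi$ is
monic, and \emph{correct for $\Psi$} if
$\thy^\beta_\Psi\circ y_0=\thy^\gamma_\Psi\circ x_0$. The teacher supplies bases
and the maps $\thy^\gamma_\Psi\circ s$. Given a suite $\Psi$ and a conjecture that
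is not correct for $\Phi$, it returns a suite $\Psi'$ for which the conjecture is
not correct, with a coalgebra morphism $\Psi\to\Psi'$.

Following~\cite{US20}, an object is \emph{noetherian} if it has no infinite
strictly increasing sequence of subobjects and no infinite sequence of strictly
finer and finer strong quotients. Finite sets and orbit-finite nominal sets are
examples.

\begin{theorem}\label{thm:general}
Suppose that (a) strong epis split in $\mathcal{C}$, or that (b) the logic is
one-step expressive, meaning that the components of $\delta^\flat$ are monic. If
the image in $Q\Phi$ of the reachable part of $X$ is noetherian, then a minimal,
reachable coalgebra that is correct for $\Phi$ can be learned with finitely many
queries to this teacher.
\end{theorem}

Case (a) covers every instance of the main theorem of~\cite{BKR19}, and does not
assume that $B$ preserves preimages. Case (b) applies to categories such as nominal
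sets, where epis do not split.

\section{Future Work}\label{sec:fw}

We have reduced the learning of coalgebras from a minimally adequate teacher to the
learning of single transitions. Three questions remain open. The generic algorithm
runs the one-step learner $\binom{n+1}{2}$ times, and we do not know whether $O(n)$
runs always suffice. Proposition~\ref{prop:hard} concerns an expressive logic, and
leaves open whether Boolean connectives can be dropped from Theorem~\ref{thm:main}
under the stronger assumption of one-step expressivity. Finally, a probe can be
read as an ultrafilter of formulas that is constructed on demand. A similar
construction for other dualities might remove the access to states from some
instances of Theorem~\ref{thm:general}.

\newpage
\appendix

\section{Proofs of Section~\ref{sec:probes}}

We repeatedly use that, in any coalgebra, $\Sem{\alpha}=\Sem{\beta}$ implies
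$\Sem{C[\alpha]}=\Sem{C[\beta]}$. In a model it therefore implies
$T(C[\alpha])=T(C[\beta])$.

\begin{proof}[of Lemma~\ref{lem:probe}]
Let $K=(C,\rho)$. At a witness $y$ we have $G_\rho[\psi](y)=\psi(y)$. At any other
state $y$, let $j$ be least with $\psi_j(y)\neq b_j$. Then
$G_\rho[\psi](y)=\psi_j(y)$, whatever $\psi$ is.
\begin{enumerate}
\item If $M$ had no witness, $G_\rho[\top]$ and $G_\rho[\bot]$ would agree on $M$.
  This would give $T(K[\top])=T(K[\bot])$.
\item On $M$, the formula $G_\rho[\psi]$ agrees with $G_\rho[\top]$ if $b=1$, and
  with $G_\rho[\bot]$ if $b=0$.
\item Let $K'$ be the new pair. If $b=1$, then $K'[\top]$ is equivalent to
  $K[\psi]$ and $K'[\bot]$ to $K[\bot]$. If $b=0$, then $K'[\top]$ is equivalent to
  $K[\top]$ and $K'[\bot]$ to $K[\psi]$. In both cases $K'$ is a probe. The claim
  about witnesses holds by definition.
\item Here $C=\hole$, so the claim holds as long as $x_0$ is a witness. This is so
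  for the empty record. A test of $\psi$ then has the result $\psi(x_0)$, so $x_0$
  remains a witness. \qed
\end{enumerate}
\end{proof}

\begin{proof}[of Lemma~\ref{lem:new}]
Ask for $T(C[\alpha\wedge\beta])$. If it is $0$, take
$K=(C,(\alpha,1)(\beta,0))$. Then $K[\top]$ is equivalent to $C[\alpha]$ and
$K[\bot]$ to $C[\alpha\wedge\beta]$. If it is $1$, take
$K=(\neg C,(\beta,1)(\alpha,0))$. Then $K[\top]$ is equivalent to $\neg C[\beta]$
and $K[\bot]$ to $\neg C[\alpha\wedge\beta]$. In both cases $K$ is a probe whose
record gives $\alpha$ and $\beta$ different values. \qed
\end{proof}

\section{Proofs of Section~\ref{sec:learning}}

By \emph{binary search} we mean the following. If $b_0\neq b_s$ are the known ends
of a sequence of bits, then $\lceil\log s\rceil$ inspections find a $j$ with
$b_{j-1}=b_0$ and $b_j=b_s$. The sequence need not be monotone.

\begin{proof}[of Lemma~\ref{lem:counter}]
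List the subformulas of $\varphi$ as $\varphi_1,\dots,\varphi_s=\varphi$, each
after its own subformulas, so that $s\le m$. Let $U_j\subseteq[N]$ be the extension
of $\varphi_j$ in the conjecture. Put
\[
 d_j=(\varphi_j\wedge\neg\chi_{U_j})\vee(\neg\varphi_j\wedge\chi_{U_j}),\qquad
 D_0=\bot,\qquad D_j=D_{j-1}\vee d_j ,
\]
and $F_j=\bigvee_{h\in[N]}K_h[D_j]$.

\emph{Locating a first error.} We have $T(F_0)=0$ by the definition of a probe. By
Lemma~\ref{lem:probe}(2) and (4), $T(\chi_1)=1$. Hence $T(\chi_{U_s})=1$ iff
$1\in U_s$. As $\varphi$ is a counterexample, it follows that $T(d_s)=1$, and so
$T(F_s)=1$ by Lemma~\ref{lem:probe}(4). Binary search finds $j$ with $T(F_{j-1})=0$
and $T(F_j)=1$. By halving the disjunction $F_j$, another $\lceil\log N\rceil$
queries find $i$ with $T(K_i[D_j])=1$.

Now test $D_{j-1}$ on every probe, and then test $d_j$ on $K_i$. These tests cost
nothing, since their results are known to be $0$ and $1$ respectively. Afterwards,
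\begin{align}
 \varphi_l(y)=1&\iff h\in U_l
   &&\text{for all $l<j$, $h\in[N]$ and witnesses $y$ of $K_h$,}\label{eq:below}\\
 \varphi_j(y)=1&\iff i\notin U_j
   &&\text{for all witnesses $y$ of $K_i$.}\label{eq:at}
\end{align}
If $\varphi_j$ were $\top$, $\bot$, a negation, a conjunction or a disjunction,
then~\eqref{eq:below} would extend to $l=j$. This contradicts~\eqref{eq:at},
because $K_i$ has a witness in $X$. Hence
$\varphi_j=\heartsuit(\varphi_{l_1},\dots,\varphi_{l_r})$ with
$l_1,\dots,l_r<j$ and $r\le m$. Put $\xi=\heartsuit(U_{l_1},\dots,U_{l_r})$ and
$b=\xi(t_i)$, so that $b=1$ iff $i\in U_j$. Test $\xi^\chi$ on $K_i$. If the result
is not $b$, we are in case (a).

\emph{Finding a new state.} Suppose that the result is $b$. By~\eqref{eq:at} and
Lemma~\ref{lem:probe}(2), the current probe $K_i$ satisfies
\[
 T(K_i[\heartsuit(\varphi_{l_1},\dots,\varphi_{l_r})])=1-b,\qquad
 T(K_i[\heartsuit(\chi_{U_{l_1}},\dots,\chi_{U_{l_r}})])=b .
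\]
In particular $r\geq1$. Pass from the first formula to the second by replacing one
argument at a time. Binary search on this sequence, with plain membership queries
that leave $K_i$ unchanged, finds a context
$C=K_i[\heartsuit(\dots,\hole,\dots)]$ and an $l<j$ such that
$T(C[\varphi_l])=1-b$ and $T(C[\chi_{U_l}])=b$. Lemma~\ref{lem:new} gives a probe
$K_{N+1}$ at whose witnesses $\varphi_l$ and $\chi_{U_l}$ differ. By repeatedly
halving $[N]$, we find with $\lceil\log N\rceil$ tests of formulas $\chi_U$ on
$K_{N+1}$ an index $h$ such that all its witnesses satisfy $\chi_h$.

Let $\lambda$ be $\varphi_l$ if $h\in U_l$, and $\neg\varphi_l$ otherwise. The
witnesses of $K_{N+1}$ falsify $\lambda$, and by~\eqref{eq:below} those of $K_h$
satisfy it. Giving row $h$ the formula $\chi_h\wedge\lambda$ and row $N+1$ the
formula $\chi_h\wedge\neg\lambda$ therefore yields a table. This is case (b).

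The number of queries is at most
$\lceil\log s\rceil+\lceil\log N\rceil+1$ in the first part, and
$\lceil\log r\rceil+1+\lceil\log N\rceil$ in the second. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:correct}]
The algorithm starts with a table and maintains one. By Lemma~\ref{lem:probe}(1),
every model contains a witness of each $K_i$, and the formulas $\chi_i$ separate
these witnesses. So at all times
\begin{equation}\label{eq:lower}
 \text{every model has at least $N$ pairwise inequivalent states.}
\end{equation}
The returned coalgebra $H$ was accepted, so it is a model, and it has $N$ states.
By~\eqref{eq:lower}, no model is smaller, and $H$ is minimal. A subcoalgebra that
contains the initial state is again a model, and is therefore all of $H$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:honest}]
During the phase, the sets of witnesses of $K_i$ in $M$ form a decreasing sequence
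of non-empty finite sets. Choose $y$ in their intersection, which is possible even
if the phase is infinite, and put $t=Bc(\gamma_M(y))$. A membership query $\xi$ is
answered by $\xi^\chi(y)$, by Lemma~\ref{lem:probe}(3), and this equals $\xi(t)$
by~\eqref{eq:translate}. A counterexample $\xi$ to $t_i$ satisfies
$\xi(t)=\xi^\chi(y)\neq\xi(t_i)$ by Lemma~\ref{lem:counter}(a). \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:term}]
A returned coalgebra is a finite model. Conversely, let $M$ be a finite model.
By~\eqref{eq:lower} there are at most $|M|$ phases. If the last one did not end,
then some $\mathcal{O}_i$ would run forever without reaching an equivalence query,
or would receive infinitely many counterexamples. By Lemma~\ref{lem:honest}, either
contradicts Definition~\ref{def:onestep}. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:count}]
There are $n$ phases, so $\binom{n+1}{2}$ copies of $\mathcal{O}$ are started. By
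Lemma~\ref{lem:honest}, each asks at most $q$ membership queries and receives at
most $e$ counterexamples. Every counterexample from the teacher either gives a
counterexample to one copy, or ends one of the first $n-1$ phases. Its cost is
given by Lemma~\ref{lem:counter}. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
$1\Rightarrow2$. A one-step learner for $2^p\times B$ first asks for the $p$ letters
and then runs the one-step learner for $B$. This learner and the presentation of
$2^p\times B$ are polynomial uniformly in $p$. Use it in Algorithm~\ref{alg:main}.
Let $M$ be a finite model with shortest encoding. Below, ``polynomial'' refers to
the length of this encoding, which bounds $n$ and $p$, and to the length $m$ of the
longest counterexample so far.

The targets $Bc(\gamma_M(y))$ in Lemma~\ref{lem:honest} have polynomial length,
since they are computable in polynomial time. The counterexamples given to the
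copies have length $O(mn)$. So each copy runs for polynomial time. Consequently its
queries and proposals are polynomial in number and length, and the algorithm
performs polynomially many tests and queries.

It remains to bound the formulas. Each $\chi_i$ is a conjunction of at most $n$
formulas of length $O(m)$. Hence the $\chi_U$, the $\xi^\chi$, and the $d_j$ and
$D_j$ in the proof of Lemma~\ref{lem:counter} have polynomial length. None of these
formulas is built from a probe. A test lengthens a probe by one of them. A new
probe consists of a single copy of an old probe and polynomially many further
symbols. So each operation increases the maximal length of a probe by a polynomial
amount, and all probes and queries have polynomial length. Finally, the sets $U_j$
are computed bottom-up in polynomial time.

$2\Rightarrow1$. If $B[1]$ is empty then so is every $B[N]$, and there is nothing
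to prove. Otherwise fix $t_*\in B[1]$. For an unknown $t\in B[N]$, define a
coalgebra $Z$ on $[N+1]$ with letters $p_1,\dots,p_N$. A state $i\le N$ satisfies
only $p_i$, and its transition is $Bf_i(t_*)$, where $f_i(1)=i$. The initial state
$N+1$ satisfies no letter, and its transition is $B\iota(t)$ for the inclusion
$\iota\colon[N]\to[N+1]$. The encoding of $Z$ is polynomial in $N$ and the length
of $t$, and $[N]$ is a subcoalgebra that does not depend on $t$. We run the given
learner on $Z$ and answer its queries as follows.

A membership query is a Boolean combination of letters and formulas
$\heartsuit(\psi_1,\dots,\psi_r)$. Compute the extension $V_j$ of $\psi_j$ in the
subcoalgebra $[N]$. By~\eqref{eq:nat}, the value of
$\heartsuit(\psi_1,\dots,\psi_r)$ at $N+1$ is the answer to the one-step query
$\heartsuit(V_1,\dots,V_r)$.

For equivalence queries, put $\chi_i=p_i\wedge\bigwedge_{j<i}\neg p_j$ for $i<N$,
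and $\chi_N=\bigwedge_{j<N}\neg p_j$. Exactly one of these holds at any state.
Given $(H,\gamma_H,h_0)$ with classifying map $c$, propose $t'=Bc(\gamma_H(h_0))$,
ignoring the letters of $h_0$. If $t'$ is accepted, we are done. Otherwise we
receive $\xi$ with $\xi(t')\neq\xi(t)$. By~\eqref{eq:translate},
$\xi^\chi(h_0)=\xi(t')$. The classifying map of $Z$ is the identity on $[N]$, so
also $\xi^\chi(N+1)=\xi(t)$. Hence $\xi^\chi$ is a counterexample to $H$, of length
polynomial in $N$ and the length of $\xi$.

All answers are correct for $Z$. The learner eventually submits a model, and the
corresponding $t'$ must then be accepted. The simulation takes polynomial time.
\qed
\end{proof}

For Theorem~\ref{thm:lts} we need to compress adaptive sequences of queries. A
\emph{query tree} is a finite full binary tree with a formula $\theta$ at each
inner node. Following the edges $T(\theta)$ leads to a leaf $w^*$. Give the two
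edges out of each inner node positive rational probabilities with sum $1$, and let
$\pi(w)$ be the product along the path to a leaf $w$.

\begin{lemma}\label{lem:compress}
The leaf $w^*$ can be found with at most $\log(1/\pi(w^*))+2$ membership queries.
This takes polynomial time if the depth is polynomial and the formula and the
probabilities at a node are computable in polynomial time from its address.
\end{lemma}

\begin{proof}
Order the leaves lexicographically. Let $w=b_1\cdots b_d$ be a leaf with formulas
$\theta_1,\dots,\theta_d$ on its path, and let
$\rho=(\theta_1,b_1)\cdots(\theta_d,b_d)$. If $w=w^*$, then $T(G_\rho[\top])=1$.
Otherwise $T(G_\rho[\top])$ is the bit of $w^*$ at the first position where the two
leaves differ. So this single query decides whether $w^*\ge w$.

Divide $[0,1)$ into consecutive half-open intervals $I_w$ of length $\pi(w)$, with
midpoints $\mu(w)$. For a rational $u\in[0,1)$, we have $\mu(w^*)\ge u$ iff
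$w^*\ge w$ for the least $w$ with $\mu(w)\ge u$. If there is no such $w$, then
$\mu(w^*)<u$. This $w$ is the leaf whose interval contains $u$ or the next leaf,
and is found by descending the tree. We can therefore bisect, and after $d$ queries
we know a half-open interval of length $2^{-d}$ that contains $\mu(w^*)$. We stop
when it lies inside a single $I_w$, in which case $w=w^*$. This happens at the
latest when $2^{-d}\le\pi(w^*)/2$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:lts}]
\emph{Upper bound.} Use the one-step learner of Example~\ref{ex:lts}. Its first
proposal is correct, so by Lemma~\ref{lem:honest} case (a) never occurs. Thus there
are $n$ equivalence queries, and the counterexamples cost $O(n\log(nm))$ membership
queries. It remains to pay for the tests $\diam{a}\chi_j$.

The splits in case (b) form a binary tree. Its root carries $\top$, each node $v$
carries a formula $\chi^v$, and its leaves carry the current $\chi_j$. At the start
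of each phase we determine, for every row $i$, action $a$ and node $v$, a bit
$b(i,a,v)$ that is the value of $\diam{a}\chi^v$ at all witnesses of $K_i$. By
Lemma~\ref{lem:probe}(2), the tests requested by $\mathcal{O}_i$ then cost nothing.
Bits from earlier phases remain valid, since sets of witnesses only shrink.

The missing bits are determined from the root downwards. The bit of the root is
found by a test; we call it a \emph{symbol of root type}. The bit of an inner node
$v$ is the disjunction of the bits of its children. If it is $0$, both are $0$. If
it is $1$, we test the first child, and test the second only if the first has bit
$1$. The resulting pair in $\{01,10,11\}$ is a \emph{symbol of type $v$}.

In each phase, this procedure is a query tree of polynomial depth, whose formulas
are computed by updating the probes with hypothetical answers. We execute it by
Lemma~\ref{lem:compress}, with the following probabilities. Suppose that a type has
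$d\in\{2,3\}$ possible symbols and has occurred $R$ times so far, earlier phases
included, with $R_\sigma$ occurrences of the symbol $\sigma$. Then its next symbol
is $\sigma$ with probability $(R_\sigma+1)/(R+d)$.

Now let $R\le kn$ and $R_\sigma$ be the final counts for a type. For every
probability distribution $\nu$ on its symbols, the product of the probabilities
assigned to its occurrences is
\begin{equation}\label{eq:laplace}
 \binom{R+d-1}{d-1}^{-1}\frac{\prod_\sigma R_\sigma!}{R!}
 \;\ge\;(kn+1)^{-2}\prod_\sigma\nu(\sigma)^{R_\sigma},
\end{equation}
because a multinomial probability is at most $1$.

To choose $\nu$, give the $n$ leaves of the final tree independent uniform bits,
and give each inner node the disjunction of the bits of its children. Let $P_v(b)$
be the probability that $v$ gets the bit $b$. For the root type take
$\nu=P_{\mathrm{root}}$. For a node $v$ with children $v',v''$ take
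$\nu(b'b'')=P_{v'}(b')P_{v''}(b'')/P_v(1)$. Since $P_v(0)=P_{v'}(0)P_{v''}(0)$, the
$\nu$-probabilities of the symbols that belong to a fixed pair $(i,a)$ have a
telescoping product, equal to $2^{-n}$. There are $kn$ such pairs and $n$ types.
By~\eqref{eq:laplace}, the product of the values $\pi(w^*)$ over all $n$ phases is
at least $2^{-kn^2}(kn+1)^{-2n}$. So all bits together cost at most
\[
 kn^2+2n\log(kn+1)+2n
\]
membership queries. The running time is polynomial, by Lemma~\ref{lem:compress} and
the bounds on probes in the proof of Theorem~\ref{thm:main}.

\emph{Lower bound.} Let $n\ge4$, $\ell=\lceil\log n\rceil$ and $n'=n-\ell$. Fix an
action $a$ and distinct sets $S_1,\dots,S_{n'}\subseteq[\ell]$ with $S_1=[\ell]$.
Take states $z_1,\dots,z_\ell,y_1,\dots,y_{n'}$, with initial state $y_1$, and the
\emph{fixed} transitions
\[
 z_{j+1}\xrightarrow{a}z_j,\qquad
 y_i\xrightarrow{a}y_{i+1}\ \text{(cyclically)},\qquad
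 y_i\xrightarrow{a}z_j\ \text{ for } j\in S_i .
\]
The other $a$-transitions among the $y_i$, and all transitions with another label,
are \emph{optional}. Their number is
\[
 d=(k-1)n^2+n'(n'-1)=kn^2-O(n\log n).
\]
Each set of optional transitions gives a \emph{candidate}. In every candidate, the
formulas
\begin{align*}
 \eta_{z_j}&=\diam{a}^{j-1}\top\wedge\neg\diam{a}^{j}\top,\\
 \eta_{y_i}&=\diam{a}^{\ell}\top\wedge\bigwedge_{j\in S_i}\diam{a}\eta_{z_j}
   \wedge\bigwedge_{j\notin S_i}\neg\diam{a}\eta_{z_j}
\end{align*}
hold exactly at $z_j$ and at $y_i$, respectively. Every state $s$ is reached from
$y_1$ by a path of fixed transitions, of some length $l_s\le n$. So the formula
$\diam{a}^{l_s}(\eta_s\wedge\diam{b}\eta_{s'})$ holds at $y_1$ iff the transition
$s\xrightarrow{b}s'$ is present. Let $\tau_1,\dots,\tau_d$ be these formulas for the
optional transitions.

The teacher keeps the set of candidates that are consistent with its answers. While
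at least two remain, it answers membership queries by majority. It answers an
equivalence query $H$ by the conjunction of those $\tau_j$ and $\neg\tau_j$ that
hold at the initial state of $H$. This formula has polynomial length, and is a
counterexample for all candidates but one. So each query preserves at least half of
the candidates. After fewer than $d$ queries at least two remain, and no coalgebra
is a model of both. \qed
\end{proof}

\section{Proofs of Section~\ref{sec:other}}

\begin{proof}[of Proposition~\ref{prop:hard}]
A state either stops, or emits a bit and moves on. Its behaviour is the finite or
infinite word $u$ that it emits. Take $L=1+2\times(-)$, so that tests are words
$w\in2^*$, and
\[
 \Omega=\{\bot\}+\mathbb{N}\times2^*\times
 \{\mathsf{long},\mathsf{hit},\mathsf{miss}\}.
\]
The nullary one-step formula has the value $(0,\varepsilon,\mathsf{hit})$ at
``stop'' and $(0,\varepsilon,\mathsf{long})$ elsewhere. For $a\in2$ and
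$f\colon Y\to\Omega$, the one-step formula $(a,f)$ has the value $\bot$ at
``stop'', and at $(b,y)$ if $f(y)=\bot$. If $f(y)=(d,v,c)$, its value at $(b,y)$ is
$(d+1,v',c')$. Here $v'$ is $bv$ truncated to at most $\lfloor(d+1)/2\rfloor$
letters, and $c'=c$, except that $\mathsf{hit}$ becomes $\mathsf{miss}$ if
$a\neq b$. This definition is natural in $Y$.

By induction on $w$, the value of $w$ at a state with behaviour $u$ is $\bot$ if
$|u|<|w|$. Otherwise it consists of $|w|$, the first $\lfloor|w|/2\rfloor$ letters
of $u$, and a flag. The flag is $\mathsf{long}$ if $|u|>|w|$, $\mathsf{hit}$ if
$u=w$, and $\mathsf{miss}$ otherwise. A finite $u$ is identified by the test $u$,
and distinct infinite words are separated by long tests. So the logic is
expressive.

For the one-step problem, the nullary formula detects ``stop''. Let $f_j$ have the
value $(0,\varepsilon,\mathsf{hit})$ at $j$ and $\bot$ elsewhere. The $N$ queries
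$(0,f_j)$ reveal the successor and the emitted bit.

For $\ell\geq1$, consider the $2^\ell$ targets $0^\ell v$ with $v\in2^\ell$, each
of which has $2\ell+1$ states. A test $w$ has the same value on all targets other
than $w$, and the teacher answers a membership query with this value. To a
conjecture with behaviour $u'$, it returns the test $u'$ if $|u'|=2\ell$, and the
test $1^{2\ell}$ otherwise. This is a counterexample for every target other than
$u'$. So each query excludes at most one target. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:general}]
We omit the superscript $\gamma$. Uniqueness in~\eqref{eq:th} and naturality of
$\delta^\flat$ give two facts. First,
$\thy_{L\Psi}=\delta^\flat_\Psi\circ B\thy_\Psi\circ\gamma$. Second, a coalgebra
morphism $i\colon\Psi\to\Psi'$ of suites satisfies
$Qi\circ\thy_{\Psi'}=\thy_\Psi$, on any coalgebra. The map
$\sigma\colon\Psi\to L\Psi$ is such a morphism, and every suite has one into $\Phi$.

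\emph{The procedure.} We use Angluin's scheme of closedness and consistency. Keep a
suite $\Psi$ and a subobject $s\colon S\rightarrowtail X$ with $x_0=s\circ s_0$,
starting from $\Psi=0$ and $s=x_0$. In each round, factorise
$\thy_\Psi\circ s=\mu\circ\pi$ with a strong epi $\pi\colon S\to H$ and a mono
$\mu$, and let $(g,\Gamma(s))$ be the base of $\gamma\circ s$.
\begin{enumerate}
\item Look for $\kappa\colon\Gamma(S)\to H$ with
  $\mu\circ\kappa=\thy_\Psi\circ\Gamma(s)$. If there is none, replace $s$ by
  $s\vee\Gamma(s)$ and start a new round.
\item In case (a), put $\beta=B\kappa\circ g\circ\zeta$ for a section $\zeta$ of
  $\pi$. In case (b), look for $\beta\colon H\to BH$ with
  $\beta\circ\pi=B\kappa\circ g$. If there is none, replace $\Psi$ by $L\Psi$ and
  start a new round.
\item Submit $(H,\beta,\pi\circ s_0)$. If it is correct for $\Phi$, return its
  reachable part. Otherwise replace $\Psi$ by the suite that the teacher returns.
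\end{enumerate}

\emph{A truth lemma.} Let $(\Psi',\sigma')$ be a suite, and let
$\mu'\colon H\to Q\Psi'$ satisfy
\begin{equation}\label{eq:compat}
 \mu'\circ\pi=\thy_{\Psi'}\circ s,\qquad
 \mu'\circ\kappa=\thy_{\Psi'}\circ\Gamma(s).
\end{equation}
If step 2 has produced $\beta$, then $\mu'=\thy^\beta_{\Psi'}$. Indeed,
\[
 Q\sigma'\circ\delta^\flat\circ B\mu'\circ B\kappa\circ g
 =Q\sigma'\circ\delta^\flat\circ B\thy_{\Psi'}\circ\gamma\circ s
 =\thy_{\Psi'}\circ s=\mu'\circ\pi .
\]
Composing with $\zeta$ in case (a), or cancelling $\pi$ in case (b), shows that
$\mu'$ satisfies~\eqref{eq:th}.

\emph{Correctness.} For $\Psi'=\Psi$ and $\mu'=\mu$ we get $\thy^\beta_\Psi=\mu$.
This mono factors as $\thy^\beta_\Phi$ followed by a map, so $\thy^\beta_\Phi$ is
monic and the conjecture is minimal. Passing to the reachable part preserves
minimality and correctness.

\emph{Termination.} Let $R$ be the reachable part of $X$. Since $\Gamma$ is
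monotone and $\Gamma(R)\le R$, both $S$ and $\Gamma(S)$ always lie in $R$, and we
regard $s$ and $\Gamma(s)$ as maps into $R$. Factorise the restriction of
$\thy_\Psi$ to $R$ as $m_\Psi\circ e_\Psi$, with image $R_\Psi$. By assumption,
$R_\Phi$ is noetherian. By diagonal fill-in, a morphism $\Psi\to\Psi'$ induces
strong epis $R_\Phi\to R_{\Psi'}\to R_\Psi$ under $R$.

Suppose that step 2 or 3 replaces $\Psi$ by $\Psi'$, and that
$R_{\Psi'}\to R_\Psi$ is invertible. Then $\thy_{\Psi'}=u\circ e_\Psi$ on $R$ for
some $u$. Diagonal fill-in gives $h\colon H\to R_\Psi$ with
$h\circ\pi=e_\Psi\circ s$ and $m_\Psi\circ h=\mu$. As $m_\Psi$ is monic, also
$h\circ\kappa=e_\Psi\circ\Gamma(s)$. So $\mu'=u\circ h$
satisfies~\eqref{eq:compat}. In step 3, the truth lemma now shows that the
conjecture is correct for $\Psi'$, a contradiction. In step 2 we have
$\Psi'=L\Psi$ and
\[
 \mu'\circ\pi=\thy_{L\Psi}\circ s
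 =(\delta^\flat_\Psi\circ B\mu)\circ(B\kappa\circ g).
\]
Since $\delta^\flat_\Psi\circ B\mu$ is monic, diagonal fill-in provides $\beta$,
again a contradiction. Hence each change of $\Psi$ gives a strictly finer quotient
of $R_\Phi$, and $\Psi$ changes only finitely often.

Finally, suppose that $S$ and $S\vee\Gamma(S)$ have the same image $J$ in $R_\Phi$.
Diagonal fill-in gives a map $J\to H$ whose composite with $\mu$ is
$J\to Q\Phi\to Q\Psi$. Composing it with $\Gamma(S)\to J$ gives a map $\kappa$ as
required in step 1. So each change of $S$ strictly enlarges its image in $R_\Phi$,
and $S$ also changes only finitely often. Every round that does not return changes
$S$ or $\Psi$, so the procedure terminates. \qed
\end{proof}

\end{document}
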